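\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\mfi}{\mathbf{i}}
\newcommand{\mfm}{\mathbf{m}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Newton-Okounkov bodies and vector bundles on the projective line]{Newton-Okounkov bodies of Bott-Samelson varieties and vector bundles on the projective line}
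\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Bott-Samelson variety, Newton-Okounkov body, Grossberg-Karshon twisted cube}
\subjclass[2020]{Primary: 14M15; Secondary: 20G05, 52B20}

\begin{abstract}
Harada and Yang proved that, under a positivity condition, a certain Newton-Okounkov body of a Bott-Samelson variety is a Grossberg-Karshon twisted cube, and that its value semigroup is generated in degree one. We give a short proof, by induction on the length of the word, which rests only on the cohomology of line bundles on the projective line. The proof also removes their hypothesis that the word be reduced.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This note gives a short proof of a theorem of Harada and Yang \cite[Theorem 3.4]{HY16}, which computes a Newton-Okounkov body of a Bott-Samelson variety. Newton-Okounkov bodies \cite{Ok96, KK12, LM09} are convex bodies that record the orders of vanishing of sections of the powers of a line bundle. When the underlying semigroup is finitely generated and the bundle is very ample, they lead to toric degenerations \cite{An13}. It is therefore useful to know the semigroup as well as the body.

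For Bott-Samelson and Schubert varieties several valuations have been studied. Kaveh \cite{Ka15}, Fujita \cite{Fu15}, Fujita and Naito \cite{FN17}, and Fujita and Oya \cite{FO17} identify the resulting bodies with polytopes that parametrize crystal bases. Schmitz and Sepp\"anen \cite{SS14} treat the ``vertical'' flag of subvarieties. Harada and Yang use the ``horizontal'' flag, and in \cite{HY17} they apply their theorem to compare its Newton-Okounkov body with Fujita's. For the horizontal flag and a reduced word, Merz, Schmitz and Sepp\"anen \cite{MSS17} later used Mori theory to prove that the global value semigroup is finitely generated.

The objects involved are as follows; definitions are in Sections~\ref{sec:prelim}--\ref{sec:NO}. Fix a simply connected complex semisimple group of rank $r$. A word $\mfi \in \{1,\dots,r\}^n$ determines a Bott-Samelson variety $Z_\mfi$, and the initial subwords of $\mfi$ determine the horizontal flag $Y_\bullet$. A multiplicity list $\mfm \in \Z_{\geq 0}^n$ determines a line bundle $L_{\mfi,\mfm}$ and a polytope $P(\mfi,\mfm)$, cut out by inequalities $0 \leq x_k \leq A_k(x_{k+1},\dots,x_n)$. Condition \textbf{(P)} asks that each upper bound $A_k$ be non-negative whenever the later coordinates satisfy their own inequalities. In that case $P(\mfi,\mfm)$ is a twisted cube in the sense of Grossberg and Karshon \cite{GK94}; see \cite{HY14}. We prove the following, which is stated in full as Theorem~\ref{thm:main}.

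\begin{theorem*}
Let $\mfi$ be any word, reduced or not, and suppose that $(\mfi,\mfm)$ satisfies condition \textbf{(P)}. After reversing the order of the coordinates, the Newton-Okounkov body of $(Z_\mfi, L_{\mfi,\mfm})$ for the flag $Y_\bullet$ is the lattice polytope $P(\mfi,\mfm)$, and the value semigroup is generated by the lattice points of this polytope, placed in degree one.
\end{theorem*}

For reduced words this is the theorem of Harada and Yang. Their proof shows that the values lie in the polytope by intersection theory on $Z_\mfi$, using the description of effective line bundles in \cite{LT04}. It then shows that every lattice point is a value by counting. The count combines the standard monomial theory of Lakshmibai, Littelmann and Magyar \cite{LLM02} with a bijection between lattice points and standard tableaux, obtained from an analysis of Littelmann's root operators.

We obtain both inclusions from one exact sequence, with no count. The variety $Z_\mfi$ fibers over $\PP^1$, and the fiber is the Bott-Samelson variety of the word with its first letter removed. Sections of $L_{\mfi,\mfm}$ are thus sections of a vector bundle on $\PP^1$. The valuation on the fiber filters this bundle, with one graded piece $\OO(A_1(z))$ for each value $z$. A non-zero section of that piece vanishes at the origin to an order $x_1$ with $0 \leq x_1 \leq A_1(z)$, which is the new inequality of the polytope. Condition \textbf{(P)} makes the degrees of all the pieces non-negative. Hence the pieces have no $H^1$, their sections lift, and every such $x_1$ occurs.

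Section~\ref{sec:prelim} fixes notation and recalls the facts about $\PP^1$ that we use. Section~\ref{sec:polytope} defines the polytope and decomposes the lattice points of its dilates. The induction just described is Proposition~\ref{prop:values} in Section~\ref{sec:NO}, and the theorem follows at once. Section~\ref{sec:examples} contains examples.

The ingredients have precedents. Building the sections on $Z_\mfi$ one minimal parabolic subgroup at a time is the classical approach to Demazure's character formula \cite{De74}, \cite[II.14]{Ja03}, and Kiritchenko \cite{Ki13} gives a convex-geometric counterpart. The fibration over $\PP^1$ is used to study Newton-Okounkov bodies in \cite{SS14, MSS17}. Reading off weights from a flag stable under a Borel subgroup goes back to Okounkov \cite{Ok96}, and Montero \cite{Mo17} computes Newton-Okounkov bodies of projective bundles over curves from Harder-Narasimhan filtrations. Our passage to graded pieces is akin to the degeneration of $Z_\mfi$ to a Bott tower \cite{GK94}, from which Pasquier \cite{Pa10} derives vanishing theorems. Finally, under condition \textbf{(P)} the polytope is a Nakajima polytope, so Proposition~\ref{prop:decomposition} is known, in a stronger form \cite{HPPS14}. What we add is the observation that filtering by the valuation on the fiber computes the values directly. None of the results mentioned in this paragraph is used in the proofs.

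When condition \textbf{(P)} fails, the same filtration shows that the missing values are governed by connecting homomorphisms on $\PP^1$; see Example~\ref{ex:failure}. We do not compute these maps in general.

\section{Preliminaries}\label{sec:prelim}

Everything in this section is standard. Our conventions agree with those of \cite{HY16}.

\subsection{Notation}

\begin{itemize}
\item $H \subset B \subset G$ are a maximal torus and a Borel subgroup in a connected, simply connected, complex semisimple group. The roots of $B$ are positive.
\item $\alpha_1,\dots,\alpha_r$ are the simple roots, $\varpi_1,\dots,\varpi_r$ are the fundamental weights, and $\langle \mu,\alpha^\vee\rangle$ is the pairing of a weight with a coroot.
\item A weight $\mu$ defines a character $e^\mu$ of $B$ and a one-dimensional $B$-module $\C_\mu$. All $B$-modules are rational and finite-dimensional.
\item A simple root $\alpha$ defines a minimal parabolic subgroup $P_\alpha \supset B$ and a root homomorphism $\iota_\alpha \colon SL(2,\C) \to P_\alpha$. We put $y_\alpha(t) := \iota_\alpha\left(\begin{smallmatrix} 1 & 0 \\ t & 1\end{smallmatrix}\right)$, so that $h\,y_\alpha(t)\,h^{-1} = y_\alpha(e^{-\alpha}(h)\,t)$ for $h \in H$.
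\item A prime deletes the first entry of a tuple: if $x = (x_1,\dots,x_n)$, then $x' = (x_2,\dots,x_n)$.
\end{itemize}

\subsection{Bott-Samelson varieties}

Fix a \textbf{word} $\mfi \in \{1,\dots,r\}^n$ and a \textbf{multiplicity list} $\mfm \in \Z^n_{\geq 0}$, and write $\beta_j := \alpha_{i_j}$ and $\lambda_j := m_j\varpi_{i_j}$.

\begin{definition}
The \textbf{Bott-Samelson variety} $Z_\mfi$ is the quotient of $P_{\beta_1}\times\dots\times P_{\beta_n}$ by the action of $B^n$ given by
\[
(p_1,\dots,p_n)\cdot(b_1,\dots,b_n) := (p_1b_1,\ b_1^{-1}p_2b_2,\ \dots,\ b_{n-1}^{-1}p_nb_n).
\]
We write $L_{\mfi,\mfm}$ for the line bundle on $Z_\mfi$ associated to the $B^n$-module $\C_{-\lambda_1}\boxtimes\dots\boxtimes\C_{-\lambda_n}$.
\end{definition}

The variety $Z_\mfi$ is an iterated $\PP^1$-bundle, and $L_{\mfi,\mfm}^{\otimes d} = L_{\mfi,d\mfm}$. The finite-dimensional space $V(\mfi,\mfm) := H^0(Z_\mfi,L_{\mfi,\mfm})$ consists of the regular functions $F$ on $P_{\beta_1}\times\dots\times P_{\beta_n}$ such that
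\begin{equation}\label{eq:sections}
F\bigl(p\cdot(b_1,\dots,b_n)\bigr) = e^{\lambda_1}(b_1)\cdots e^{\lambda_n}(b_n)\,F(p).
\end{equation}
Left multiplication on $p_1$ is an action of $B$ on the pair $(Z_\mfi, L_{\mfi,\mfm})$. On sections it reads
\[
(bF)(p_1,p_2,\dots,p_n) = F(b^{-1}p_1,p_2,\dots,p_n).
\]
For $n = 0$ the variety is a point and $V(\mfi,\mfm)$ is the trivial module $\C$.

The map $t \mapsto [y_{\beta_1}(t_1),\dots,y_{\beta_n}(t_n)]$ embeds $\C^n$ as a dense open chart of $Z_\mfi$. The line bundle is trivial on this chart, where a section $F$ is represented by the polynomial
\[
F^\circ(t_1,\dots,t_n) := F\bigl(y_{\beta_1}(t_1),\dots,y_{\beta_n}(t_n)\bigr).
\]

\subsection{Vector bundles on the projective line}\label{sec:P1}

Fix a simple root $\alpha$. A $B$-module $M$ defines a vector bundle $\EE(M) := P_\alpha\times_B M$ on $P_\alpha/B \cong \PP^1$, whose space of sections is
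\[
\Gamma(M) := \{\phi\colon P_\alpha \to M \text{ regular} \ :\ \phi(pb) = b^{-1}\phi(p) \text{ for all } p \in P_\alpha,\ b \in B\}.
\]
The functor $\EE$ is exact, because $P_\alpha \to P_\alpha/B$ is locally trivial.

Let $\mu$ be a weight and $a := \langle\mu,\alpha^\vee\rangle$. Then $\EE(\C_{-\mu}) \cong \OO(a)$, and pulling back by $\iota_\alpha$ identifies its sections with the forms of degree $a$ in the first column of a matrix in $SL(2,\C)$. Evaluating on the column $(1,t)$ gives an isomorphism
\begin{equation}\label{eq:rank one}
\Gamma(\C_{-\mu}) \xrightarrow{\ \sim\ } \{g \in \C[t] : \deg g \leq \langle\mu,\alpha^\vee\rangle\}, \qquad \phi \mapsto \phi(y_\alpha(t)).
\end{equation}
Both sides are zero if $a<0$.

\begin{lemma}\label{lem:lift}
Let $0 \to K \to N \to Q \to 0$ be an exact sequence of $B$-modules. If every composition factor $\C_{-\mu}$ of $K$ has $\langle\mu,\alpha^\vee\rangle \geq -1$, then $\Gamma(N) \to \Gamma(Q)$ is surjective.
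\end{lemma}

\begin{proof}
The bundle $\EE(K)$ is an iterated extension of line bundles $\OO(a)$ with $a \geq -1$. These have $H^1(\PP^1,\OO(a)) = 0$ \cite[Theorem III.5.1]{Ha77}, so $H^1(\PP^1,\EE(K)) = 0$. Now apply the long exact cohomology sequence.
\end{proof}

\section{A decomposition of lattice points in the dilates of a polytope}\label{sec:polytope}

The goal of this section is Proposition~\ref{prop:decomposition}, which will give generation in degree one. We first recall the polytope and condition \textbf{(P)} from \cite{HY14, HY16}. For $1 \leq k \leq n$ put
\[
\mu_k(x_{k+1},\dots,x_n) := \lambda_k + \sum_{j>k}(\lambda_j - x_j\beta_j), \qquad A_k := \langle \mu_k,\beta_k^\vee\rangle .
\]
Each $A_k$ is an affine function with integer coefficients, and $A_n = m_n$.

\begin{definition}
We set
\[
P(\mfi,\mfm) := \{x \in \R^n : 0 \leq x_k \leq A_k(x_{k+1},\dots,x_n) \text{ for } 1 \leq k \leq n\}.
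\]
The pair $(\mfi,\mfm)$ \textbf{satisfies condition (P)} if, for each $k$, the inequalities $0 \leq x_j \leq A_j$ for all $j>k$ imply $A_k \geq 0$.
\end{definition}

For $n=0$ the polytope is a point and the condition is vacuous. For $n \geq 1$,
\begin{equation}\label{eq:recursion}
P(\mfi,\mfm) = \{(x_1,z) : z \in P(\mfi',\mfm'),\ 0 \leq x_1 \leq A_1(z)\},
\end{equation}
and $(\mfi,\mfm)$ satisfies \textbf{(P)} if and only if $(\mfi',\mfm')$ does and $A_1 \geq 0$ on $P(\mfi',\mfm')$. Since $A_k$ is linear in $(\mfm,x)$ jointly, we have $P(\mfi,d\mfm) = d\,P(\mfi,\mfm)$ for every integer $d \geq 1$, and condition \textbf{(P)} passes from $\mfm$ to $d\mfm$.

\begin{proposition}\label{prop:decomposition}
Suppose that $(\mfi,\mfm)$ satisfies condition \textbf{(P)}. For every $d \geq 1$, each lattice point of $d\,P(\mfi,\mfm)$ is a sum of $d$ lattice points of $P(\mfi,\mfm)$. Moreover, $P(\mfi,\mfm)$ is a lattice polytope.
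\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $(x_1,z)$ be a lattice point of $d\,P(\mfi,\mfm)$. By induction $z = z^{(1)}+\dots+z^{(d)}$ for lattice points $z^{(j)}$ of $P(\mfi',\mfm')$. As $A_1$ is affine,
\[
0 \leq x_1 \leq d\,A_1(z/d) = A_1(z^{(1)})+\dots+A_1(z^{(d)}).
\]
The summands on the right are integers, and they are non-negative by \textbf{(P)}. Hence $x_1 = a_1+\dots+a_d$ for some integers $0 \leq a_j \leq A_1(z^{(j)})$. The points $(a_j,z^{(j)})$ lie in $P(\mfi,\mfm)$ and sum to $(x_1,z)$.

A vertex of $P(\mfi,\mfm)$ is rational, so by what we have just proved it is an average of lattice points of $P(\mfi,\mfm)$. Being a vertex, it equals each of them.
\end{proof}

\section{Newton-Okounkov bodies of Bott-Samelson varieties}\label{sec:NO}

We now define the valuation, and then state and prove the main theorem. The horizontal flag $Z_\mfi = Y_0 \supset Y_1 \supset\dots\supset Y_n$ is given by
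\[
Y_\ell := \{[p_1,\dots,p_n] : p_j \in B \text{ for } j > n-\ell\} = \{[p_1,\dots,p_{n-\ell},e,\dots,e]\} \cong Z_{(i_1,\dots,i_{n-\ell})}.
\]
Each $Y_\ell$ is $B$-stable. For a non-zero section $F$ of a line bundle, the first entry of $\nu_{Y_\bullet}(F) \in \Z^n$ is the order of vanishing of $F$ along $Y_1$. To obtain the remaining entries, divide $F$ by that power of a local equation of $Y_1$, restrict to $Y_1$, and repeat with $Y_2 \subset Y_1$, and so on.

In our chart $Y_\ell$ is the subspace $t_{n-\ell+1} = \dots = t_n = 0$. Order $\Z^n$ lexicographically, comparing \emph{last} coordinates first. For $0 \neq F \in V(\mfi,\mfm)$ let $v(F)$ be the least $x$ such that the monomial $t^x$ occurs in $F^\circ$. Carrying out the above procedure in the chart gives
\begin{equation}\label{eq:op}
\nu_{Y_\bullet}(F) = v(F)^{op}, \qquad \text{where } (x_1,\dots,x_n)^{op} := (x_n,\dots,x_1).
\end{equation}

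\begin{definition}
For $d \geq 1$ let $S_d := \nu_{Y_\bullet}\bigl(H^0(Z_\mfi,L_{\mfi,\mfm}^{\otimes d})\setminus\{0\}\bigr)$. The \textbf{value semigroup} is $S := \bigcup_{d \geq 1}\{d\}\times S_d$. The \textbf{Newton-Okounkov body} $\Delta$ is the closed convex hull of $\bigcup_{d\geq 1}\frac1d S_d$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $\mfi$ be any word and $\mfm$ a multiplicity list such that $(\mfi,\mfm)$ satisfies condition \textbf{(P)}. Then
\begin{enumerate}
\item $S_d = d\,P(\mfi,\mfm)^{op}\cap\Z^n$ for every $d \geq 1$;
\item $S$ is generated by the finite set $\{1\}\times S_1$;
\item $\Delta = P(\mfi,\mfm)^{op}$, and this is a lattice polytope.
\end{enumerate}
\end{theorem}

The proof uses the filtration that $v$ defines on $V = V(\mfi,\mfm)$. For $x \in \Z^n$, let $V_{\geq x}$ be the subspace consisting of $0$ and the sections with $v(F) \geq x$, and define $V_{>x}$ likewise. Let $c_x(F)$ be the coefficient of $t^x$ in $F^\circ$, and put $\wt(x) := \sum_j(\lambda_j - x_j\beta_j)$.

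\begin{lemma}\label{lem:filtration}
For each $x \in v(V\setminus\{0\})$ there is an exact sequence of $B$-modules
\[
0 \longrightarrow V_{>x} \longrightarrow V_{\geq x} \xrightarrow{\ c_x\ } \C_{-\wt(x)} \longrightarrow 0 .
\]
\end{lemma}

\begin{proof}
The sequence is exact as a sequence of vector spaces, by the definition of $v$. The group $B$ acts on $(Z_\mfi,L_{\mfi,\mfm})$ preserving the flag, so it preserves $\nu_{Y_\bullet}$. Hence $V_{\geq x}$ and $V_{>x}$ are submodules. Their quotient is one-dimensional, so it is determined by the action of $H$. For $h \in H$ we have
\[
(hp_1,p_2,\dots,p_n) = (hp_1h^{-1},\dots,hp_nh^{-1})\cdot(h,\dots,h),
\]
and therefore \eqref{eq:sections} gives
\[
(h^{-1}F)^\circ(t) = e^{\lambda_1+\dots+\lambda_n}(h)\,F^\circ\bigl(e^{-\beta_1}(h)t_1,\dots,e^{-\beta_n}(h)t_n\bigr).
\]
Thus $c_x(h^{-1}F) = e^{\wt(x)}(h)\,c_x(F)$, as required.
\end{proof}

The next proposition is the main step.

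\begin{proposition}\label{prop:values}
For any word $\mfi$ and any multiplicity list $\mfm$,
\[
v\bigl(V(\mfi,\mfm)\setminus\{0\}\bigr) \subseteq P(\mfi,\mfm)\cap\Z^n .
\]
Equality holds if $(\mfi,\mfm)$ satisfies condition \textbf{(P)}.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $V' := V(\mfi',\mfm')$ and $\Sigma := v(V'\setminus\{0\})$. By induction $\Sigma \subseteq P(\mfi',\mfm')\cap\Z^{n-1}$, with equality under \textbf{(P)}. We apply Section~\ref{sec:P1} to $\alpha = \beta_1$ and to $M := \C_{-\lambda_1}\otimes V'$, which is the vector space $V'$ with the action of $B$ multiplied by $e^{-\lambda_1}$.

For a regular function $F$ on $P_{\beta_1}\times\dots\times P_{\beta_n}$, put $\phi_F(p_1) := F(p_1,\,\cdot\,)$. Condition \eqref{eq:sections} for the elements $(e,b_2,\dots,b_n)$ says that $\phi_F$ takes values in $V'$. For the elements $(b,e,\dots,e)$ it says that $\phi_F(p_1b) = b^{-1}\phi_F(p_1)$ in $M$. So $F \mapsto \phi_F$ is an isomorphism $V(\mfi,\mfm) \cong \Gamma(M)$.

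For each $z \in \Sigma$, Lemma~\ref{lem:filtration} for $V'$, tensored with $\C_{-\lambda_1}$, gives an exact sequence of $B$-modules
\begin{equation}\label{eq:key}
0 \longrightarrow M_{>z} \longrightarrow M_{\geq z} \xrightarrow{\ c_z\ } \C_{-\mu_1(z)} \longrightarrow 0 .
\end{equation}
Suppose that $\phi_F \in \Gamma(M_{\geq z})$. Under \eqref{eq:rank one}, the section $c_z\circ\phi_F \in \Gamma(\C_{-\mu_1(z)})$ corresponds to the polynomial $g(t_1) = c_z\bigl(\phi_F(y_{\beta_1}(t_1))\bigr)$, of degree at most $A_1(z)$. Since $F^\circ(t_1,t') = \phi_F(y_{\beta_1}(t_1))^\circ(t')$, we have
\[
F^\circ(t_1,t') = g(t_1)\,(t')^z + \sum_{w>z} g_w(t_1)\,(t')^w
\]
for some polynomials $g_w$. Consequently
\begin{equation}\label{eq:value}
v(F) = (\ord_0 g,\ z) \qquad \text{if } c_z\circ\phi_F \neq 0 .
\end{equation}

\emph{The inclusion.} Given $F \neq 0$, let $z \in \Sigma$ be the least value of $v$ on the non-zero vectors in the image of $\phi_F$. Then $\phi_F \in \Gamma(M_{\geq z})$ and $c_z\circ\phi_F \neq 0$. Since $0 \leq \ord_0 g \leq \deg g \leq A_1(z)$, it follows from \eqref{eq:value} and \eqref{eq:recursion} that $v(F) \in P(\mfi,\mfm)$.

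\emph{Equality.} Assume \textbf{(P)}, and let $(x_1,z)$ be a lattice point of $P(\mfi,\mfm)$. Then $z \in \Sigma$ and $0 \leq x_1 \leq A_1(z)$, so by \eqref{eq:rank one} the polynomial $g = t_1^{x_1}$ defines an element of $\Gamma(\C_{-\mu_1(z)})$. By \eqref{eq:key}, the composition factors of $M_{>z}$ are the modules $\C_{-\mu_1(w)}$ with $w \in \Sigma$ and $w>z$. For these, $\langle\mu_1(w),\beta_1^\vee\rangle = A_1(w) \geq 0$ by \textbf{(P)}. Lemma~\ref{lem:lift} therefore lifts $g$ to some $\phi_F \in \Gamma(M_{\geq z})$, and $v(F) = (x_1,z)$ by \eqref{eq:value}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The pair $(\mfi,d\mfm)$ satisfies \textbf{(P)}, so Proposition~\ref{prop:values} and \eqref{eq:op} give (1). Part (2) follows from (1) and Proposition~\ref{prop:decomposition}. By (1), every $\frac1d S_d$ lies in the closed convex set $P(\mfi,\mfm)^{op}$, so $\Delta \subseteq P(\mfi,\mfm)^{op}$. Conversely, the vertices of $P(\mfi,\mfm)^{op}$ are lattice points by Proposition~\ref{prop:decomposition}, so they lie in $S_1 \subseteq \Delta$. This proves (3).
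\end{proof}

\begin{remark}\label{rem:weaker}
The form $\lambda_j = m_j\varpi_{i_j}$ played no role, so the theorem holds for any weights $\lambda_1,\dots,\lambda_n$ whose functions $A_k$ satisfy \textbf{(P)}. Also, Lemma~\ref{lem:lift} allows the degree $-1$. Equality in Proposition~\ref{prop:values} therefore holds as soon as, for each $k$, we have $A_k \geq -1$ at the \emph{integer} points satisfying $0 \leq x_j \leq A_j$ for all $j>k$. The same bound $-1$ appears in the hypotheses of Pasquier's vanishing theorem \cite{Pa10}.
\end{remark}

\section{Examples}\label{sec:examples}

We illustrate the filtration in three small cases. Values are written in terms of $v$, so coordinates are not reversed.

\begin{example}\label{ex:SL2}
Let $G = SL(2,\C)$ and take the non-reduced word $\mfi = (1,1)$. The map $[p_1,p_2] \mapsto (p_1B,\,p_1p_2B)$ identifies $Z_\mfi$ with $\PP^1\times\PP^1$ and $L_{\mfi,\mfm}$ with $\OO(m_1,m_2)$. The affine coordinates on the two factors are $t_1$ and $t_1+t_2$.

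For $\mfm = (1,1)$ we have $A_2 = 1$ and $A_1 = 2-2x_2$, so \textbf{(P)} holds. The sections
\[
1,\qquad t_1,\qquad t_1^2+t_1t_2,\qquad t_2
\]
form a basis, and their values $(0,0)$, $(1,0)$, $(2,0)$, $(0,1)$ are the lattice points of the triangle $P(\mfi,\mfm)$. The filtration is an extension $0 \to \OO \to \EE(M) \to \OO(2) \to 0$. The section $t_1^2$ of $\OO(2)$ lifts to $t_1^2+t_1t_2$, although the monomial $t_1^2$ is not itself a section of $L_{\mfi,\mfm}$.
\end{example}

\begin{example}
Let $G = SL(3,\C)$, $\mfi = (1,2,1)$ and $\mfm = (m,1,1)$. The cases $m = 0,1,2$ are drawn in \cite[Section 4]{HY16}. Here $A_3 = 1$, $A_2 = 1+x_3$ and $A_1 = m+1+x_2-2x_3$. The bundle $\EE(M)$ has rank five, and its graded pieces have the following degrees.
\[
\begin{array}{c|ccccc}
z = (x_2,x_3) & (0,0) & (1,0) & (0,1) & (1,1) & (2,1)\\ \hline
A_1(z) & m+1 & m+2 & m-1 & m & m+1
\end{array}
\]
Condition \textbf{(P)} holds exactly when $m \geq 1$, and then the $5m+8$ lattice points of $P(\mfi,\mfm)$ generate the value semigroup. For $m=0$ the condition fails, but Remark~\ref{rem:weaker} shows that all eight lattice points are still values.
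\end{example}

\begin{example}\label{ex:failure}
Some positivity is needed for equality in Proposition~\ref{prop:values}. In the setting of Example~\ref{ex:SL2}, take $\mfm = (0,2)$. The graded pieces for $x_2 = 0,1,2$ are $\OO(2)$, $\OO$ and $\OO(-2)$. The sections of $L_{\mfi,\mfm}$ are the polynomials of degree at most two in $t_1+t_2$, with values $(0,0)$, $(1,0)$ and $(2,0)$. The remaining lattice point $(0,1)$ of $P(\mfi,\mfm)$ is not a value, because the constant section of $\OO$ has non-zero image in $H^1(\PP^1,\OO(-2))$.
\end{example}

\end{document}
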